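\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Centreless groups with small conjugacy classes]{Bounds for the orders of centreless groups with small conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a finite group with trivial centre whose conjugacy classes have size at most $n$ has order at most $n^{(1/4+o(1))\log_3 n}$. The constant $1/4$ is best possible. Perfect groups with trivial centre, classes of size at most $n$ and order at least $n^{c\log n}$ are constructed. This disproves the conjecture of P.~M.~Neumann and Vaughan-Lee that such a group has order at most $n^2$, and it determines the correct exponent up to a constant factor.
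\end{abstract}

\maketitle

\section{Introduction}

A group is called an \emph{$n$-BFC group} if each of its conjugacy classes has at most $n$ elements. By a theorem of B.~H.~Neumann~\cite{BHN}, the derived subgroup of such a group is finite. Wiegold~\cite{Wiegold} bounded its order in terms of $n$. Following work of P.~M.~Neumann and Vaughan-Lee~\cite{NV} and of Segal and Shalev~\cite{SS}, Guralnick and Mar\'oti~\cite{GM} proved that $|G'|<n^{(7+\log n)/2}$ for every $n$-BFC group $G$ with $n>1$. Here and below, logarithms are to base $2$ unless another base is shown.

The order of an $n$-BFC group is unbounded because of its centre. In this paper we ask how large the group can be when it is \emph{centreless}, that is, when its centre is trivial. A conjecture which goes back to Neumann and Vaughan-Lee~\cite{NV}, and is recorded as Problem~20.30 in the Kourovka Notebook~\cite{Kou}, predicts that
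$$|G|\leq n^2$$
for every finite perfect centreless $n$-BFC group $G$. There is some evidence for this. The inequality holds when the Fitting subgroup of $G$ is trivial, by a theorem of Guralnick and Robinson~\cite{GR}. It also holds when $G$ has no central chief factors, by~\cite{GM}. Our first goal is to show that the conjecture is false, even with $n^2$ replaced by an arbitrary polynomial in $n$.

Our second goal is to find the correct bound. Podoski and Szegedy~\cite{PS1,PS2} proved that $|G:Z_2(G)|\leq |G'|^{2\log|G'|}$ whenever $G'$ is finite, and gave examples showing that the exponent has the right order of magnitude. Together with the estimate for $|G'|$ above, this bounds the order of a centreless $n$-BFC group by $n^{O(\log^3 n)}$. The problem was recently taken up by Gorshkov~\cite{Gor}. He asks whether the order is bounded by a polynomial in $n$, and whether the number of generators is bounded by a linear function of $\log n$; see \cite[Questions~19 and~21]{Gor}.

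Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq 2$ be an integer.
\begin{enumerate}
\item Every finite centreless $n$-BFC group $G$ satisfies
$$|G|\leq n^{\frac14\log_3 n+13\sqrt{\log n}+14}.$$
\item If $n\geq 9$, then there is a finite metabelian centreless $n$-BFC group of order at least $n^{\frac14\log_3 n}$.
\item If $n\geq 2^{36}$, then there is a finite perfect centreless $n$-BFC group of order at least $2^{(\log n-36)^2/128}$.
\end{enumerate}
\end{theorem}

Thus the largest order of a centreless $n$-BFC group is $n^{(1/4+o(1))\log_3 n}$. Among perfect groups the largest order is $n^{\Theta(\log n)}$; we do not determine the best constant in the exponent for this subclass. An explicit counterexample to the conjecture is given in Proposition~\ref{perfectExample}.

The metabelian groups in part~(2) are of the same kind as the examples of Podoski and Szegedy, and we do not claim them as new, although they already answer both questions of Gorshkov in the negative. The content of the theorem lies in parts~(1) and~(3).

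Write $Z_\infty(G)$ for the hypercentre of a group $G$, and $d(G)$ for its minimal number of generators.

\begin{corollary}\label{hyper}
Let $n\geq 2$.
\begin{enumerate}
\item If $G$ is an $n$-BFC group, finite or infinite, then
$$|G:Z_\infty(G)|\leq n^{(\frac14+o(1))\log_3 n}.$$
In particular, this holds whenever $|G'|\leq n$. In neither statement can $1/4$ be replaced by a smaller constant.
\item The largest value of $d(G)$ over finite centreless $n$-BFC groups is $\Theta(\log^2 n)$.
\end{enumerate}
\end{corollary}

The upper bound comes from a more precise statement about the Fitting subgroup $F(G)$. For a finite group $G$, let $\cV$ be the set of isomorphism types of non-central abelian chief factors of $G$, regarded as $G$-modules. For $V\in\cV$, let $m_V$ be the number of factors isomorphic to $V$ in a chief series of $G$.

\begin{theorem}\label{fitting}
Let $G$ be a finite centreless $n$-BFC group with $n\geq 2$, and put $\ell=\log n$. Then
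$$\log|F(G)|\leq \frac14\sum_{V\in\cV}m_V^2\log|\End_G(V)|+(13\sqrt{\ell}+12)\,\ell .$$
\end{theorem}

Central chief factors do not appear on the right, although they may account for almost all of $|G|$. We control them through the faithful action of $O_p(G)$ on $O^p(G)$. The factor $1/4$ arises in the same way as in Schur's bound~\cite{Schur} for the dimension of a commutative matrix algebra. In place of commutativity, we pass to the centralizer of $O(\sqrt{\ell})$ carefully chosen elements.

The upper bounds depend on the classification of finite simple groups through Propositions~\ref{GMprop}, \ref{GRprop} and~\ref{AGprop}. The constructions are elementary.

The paper is organized as follows. Section~\ref{secPrelim} collects the quoted results and some facts on modules and derivations. In Section~\ref{secElem} we bound the multiplicities $m_V$. Theorem~\ref{fitting} is proved in Section~\ref{secFitting}, and Theorem~\ref{main} and Corollary~\ref{hyper} are deduced in Sections~\ref{secMain} and~\ref{secCor}. The examples are constructed in Section~\ref{secExamples}.

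\section{Preliminaries}\label{secPrelim}

All groups in Sections~\ref{secPrelim}--\ref{secMain} are finite. We write $t^c=c^{-1}tc$ and $[t,c]=t^{-1}t^c$. The smallest normal subgroup of $G$ of $p$-power index is $O^p(G)$, and the largest normal $p$-subgroup is $O_p(G)$. Recall that $F(G)$ centralizes every chief factor of $G$. We write $\cV_p$ for the set of members of $\cV$ of characteristic $p$.

We need three known results.

\begin{proposition}[{\cite[Theorem~1.1]{GM}}]\label{GMprop}
Let $V$ be a nontrivial irreducible $\F_pG$-module. Then the average of $\dim C_V(g)$ over $g\in G$ is at most $\frac12\dim V$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~10]{GR}}]\label{GRprop}
The number $k(G)$ of conjugacy classes of $G$ satisfies $k(G)/|G|\leq |G:F(G)|^{-1/2}$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~A]{AG}}]\label{AGprop}
If $V$ is a faithful irreducible $\F_pG$-module, then $|H^1(G,V)|<|V|$.
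\end{proposition}

The next lemma is a standard piece of Clifford theory.

\begin{lemma}\label{clifford}
Let $O^p(G)\leq T\leq G$.
\begin{enumerate}
\item Each $V\in\cV_p$ is a direct sum of pairwise non-isomorphic nontrivial irreducible $\F_pT$-modules. In particular, $|\End_T(V)|\leq|V|$.
\item Distinct members of $\cV_p$ have no common summand as $T$-modules.
\item Up to isomorphism, these summands are exactly the non-central chief factors of $T$ which are $p$-groups. Each summand of $V$ occurs $m_V$ times in a chief series of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $K=O^p(G)$. Since $T$ is subnormal in $G$, every $V\in\cV_p$ is completely reducible as a $T$-module. It is therefore enough to prove (1) and (2) for $T=K$.

If $C_V(K)\neq0$, then the $p$-group $G/K$ acts irreducibly on $V$, so $V$ is trivial, which is not the case. Let $E$ be an irreducible $K$-submodule of $V$ and let $I$ be its inertia group in $G$. The number of submodules of $V$ isomorphic to $E$ has the form $(q^t-1)/(q-1)$, where $q=|\End_K(E)|$, so it is prime to $p$. The $p$-group $I/K$ therefore fixes one of them, and we may assume that it fixes $E$. Then $V$ is the sum of the translates of $E$ by a transversal of $I$ in $G$, and these are pairwise non-isomorphic. The bound on $|\End_T(V)|$ follows because $|\End_T(E)|\leq|E|$ for every irreducible $T$-module $E$. This proves (1).

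If $\Hom_K(V,V')\neq0$ for $V,V'\in\cV_p$, then $G/K$ has a nonzero fixed point on this space, so $V\cong V'$. This proves (2).

For (3), take a chief series of $G$ through $K$, and refine the part below $K$ to part of a chief series of $T$. Only the factors in $\cV_p$ give rise to non-central $T$-chief factors which are $p$-groups. All chief factors of $G$ or $T$ above $K$ are central. Now apply (1) and (2).
\end{proof}

Let $E$ be a right $T$-module. A \emph{derivation} is a map $\delta\colon T\to E$ satisfying $\delta(tu)=\delta(t)^u+\delta(u)$. We denote the group of derivations by $Z^1(T,E)$. For $Y\leq T$, the subgroup of those which vanish on $Y$ is denoted by $Z^1(T,Y;E)$.

Two easy facts will be used repeatedly. The values of a derivation generate a submodule. If a normal subgroup $N$ of $T$ acts trivially on $E$, then the restriction of a derivation to $N$ is a $T$-equivariant homomorphism, and the derivations vanishing on $N$ are just the derivations of $T/N$.

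\begin{lemma}\label{derivations}
Let $E$ be a nontrivial irreducible $\F_pT$-module which occurs $m$ times in a chief series of $T$, and put $q=|\End_T(E)|$. Then $|Z^1(T,E)|\leq|E|^2q^m$.
\end{lemma}
\begin{proof}
Put $C=C_T(E)$. By Proposition~\ref{AGprop} we have $|Z^1(T/C,E)|\leq|E|^2$. Let $D$ be the intersection of the kernels of all $T$-equivariant homomorphisms $C\to E$. Then $C/D\cong E^j$ for some $j\leq m$, so there are $q^j\leq q^m$ such homomorphisms. The claim follows by restricting derivations to $C$.
\end{proof}

We also use the familiar method of counting the lifts of a homomorphism one chief factor at a time.

\begin{lemma}\label{lifting}
Let $R\leq N$ be normal $p$-subgroups of $T$, and let $Y\leq T$. Let $\beta\colon T\to T/R$ be a homomorphism which induces the natural map $T\to T/N$. The number of homomorphisms $T\to T$ which induce $\beta$ and fix $Y$ pointwise is at most
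$$\prod_E|Z^1(T,Y;E)|,$$
where $E$ runs over the factors of a $T$-chief series of $R$.
\end{lemma}
\begin{proof}
Let $E=R_j/R_{j-1}$ be one of these factors. Suppose that $\alpha,\alpha'\colon T\to T/R_{j-1}$ are homomorphisms which induce $\beta$, agree modulo $R_j$, and agree on $Y$. Write $\alpha'(t)=\alpha(t)\delta(t)$ with $\delta(t)\in E$. Then $\delta(tu)=\delta(t)^{\alpha(u)}\delta(u)$. Now $\alpha(u)$ is congruent to $u$ modulo $N$, and the normal $p$-subgroup $N$ centralizes $E$. Hence $\delta\in Z^1(T,Y;E)$. The result follows by descending along the series.
\end{proof}

\section{Estimates for non-central chief factors}\label{secElem}

Let $G$ be an $n$-BFC group and put $\ell=\log n$. For $V\in\cV$ and $g\in G$ set
$$\lambda_V(g)=\log|V:C_V(g)|,\qquad q_V=|\End_G(V)|.$$
The first estimate is essentially contained in~\cite{GM}.

\begin{proposition}\label{linear}
For every $g\in G$ we have $\sum_{V\in\cV}m_V\lambda_V(g)\leq\ell$. Moreover,
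$$\sum_{V\in\cV}m_V\log|V|\leq2\ell.$$
\end{proposition}
\begin{proof}
If $B\leq A$ are normal subgroups of $G$, then $|C_A(g)|\leq|C_{A/B}(g)|\,|C_B(g)|$. Applying this along a chief series gives
$$n\geq|G:C_G(g)|\geq\prod_X|X:C_X(g)|,$$
where $X$ runs over the factors of the series. This proves the first inequality. The second follows by averaging over $g$ and using Proposition~\ref{GMprop}.
\end{proof}

A plain average over $G$ loses too much for the constant in Theorem~\ref{main}. In the next proof we average only over the elements which act nontrivially on the heaviest module.

\begin{proposition}\label{quadratic}
We have
$$\sum_{V\in\cV}m_V^2\log q_V\leq\frac{\ell^2}{\log3}.$$
\end{proposition}
\begin{proof}
We may assume that $\cV$ is nonempty. Put $\theta_V=\sqrt{\log3\cdot\log q_V}$ and $w_V=m_V\theta_V$. We must show that $\sum_Vw_V^2\leq\ell^2$. Choose $W\in\cV$ with $w_W$ as large as possible, and write $C_V=C_G(V)$. Let $g$ be a uniformly random element of $G\setminus C_W$. We claim that
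\begin{equation}\label{eqMeans}
\mathbb{E}\,\lambda_W(g)\geq\theta_W,\qquad\text{and}\qquad\mathbb{E}\,\lambda_V(g)\geq\theta_V/2\quad\text{for all }V\in\cV.
\end{equation}

Since $|C_V:C_V\cap C_W|\leq|G:C_W|$, we have
$$\Pr(g\in C_V)=\frac{|C_V|\,(1-|C_V:C_V\cap C_W|^{-1})}{|G|\,(1-|G:C_W|^{-1})}\leq\frac1{|G:C_V|}.$$
If $g\notin C_V$, then $C_V(g)$ is a proper subspace of $V$ over the field $\End_G(V)$, so $\lambda_V(g)\geq\log q_V$. When $q_V\geq3$ we have $\log q_V\geq\theta_V$, and the assertions of~(\ref{eqMeans}) concerning $V$ follow.

Suppose that $q_V=2$, so that $\theta_V=\sqrt{\log3}<1.26$. The group $G/C_V$ is non-abelian, for otherwise it would embed in the multiplicative group of $\End_G(V)=\F_2$. Hence $|G:C_V|\geq6$ and $\mathbb{E}\,\lambda_V(g)\geq5/6>\theta_V/2$.

It remains to consider $\lambda_W$ when $q_W=2$. If $\dim W\geq3$, then the average of $\lambda_W$ over $G$ is at least $3/2$ by Proposition~\ref{GMprop}, and its average over $G\setminus C_W$ is no smaller. If $\dim W=2$, then $G/C_W=\GL_2(2)$ and $\mathbb{E}\,\lambda_W(g)=(3\cdot1+2\cdot2)/5=7/5$. This proves~(\ref{eqMeans}).

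Put $\sigma=\sum_{V\neq W}w_V$. Proposition~\ref{linear} and~(\ref{eqMeans}) give $\ell\geq w_W+\sigma/2$. Therefore
$$\ell^2\geq w_W^2+w_W\sigma\geq\sum_{V\in\cV}w_V^2,$$
by the choice of $W$.
\end{proof}

\section{Proof of Theorem~\ref{fitting}}\label{secFitting}

Let $G$ be a centreless $n$-BFC group with $n\geq2$, and put $\ell=\log n$ and $F=F(G)$. For each prime $p$ dividing $|G|$ set
$$P_p=O_p(G),\qquad K_p=O^p(G),\qquad N_p=[P_p,K_p].$$
Thus $F$ is the direct product of the groups $P_p$, and $N_p$ is a normal subgroup of $G$ contained in $P_p\cap K_p$. We write $c_p$ for the component of $c\in F$ in $P_p$.

The group $G$ acts on its normal $p$-subgroup $C_{P_p}(K_p)$ through the $p$-group $G/K_p$. If this subgroup were nontrivial, it would meet $Z(G)$ nontrivially. Hence
\begin{equation}\label{eqFaithful}
C_{P_p}(K_p)=1.
\end{equation}

We shall construct a subgroup $Y$ with few generators, so that $C_F(Y)$ has small index in $F$, and then count the elements of $C_F(Y)$ by their action on the groups $K_pY$. The first generators of $Y$ are chosen to keep the endomorphism rings small.

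\begin{lemma}\label{firstChoice}
There is a subgroup $Y_0\leq G$, generated by at most $2\sqrt\ell$ elements, such that
$$\sum_p\sum_{V\in\cV_p}m_V^2\log|\End_{K_pY_0}(V)|\leq\sum_{V\in\cV}m_V^2\log q_V+2\ell^{3/2}.$$
\end{lemma}
\begin{proof}
Let $V\in\cV_p$ with $m_V>\sqrt\ell$. By Lemma~\ref{clifford} we have $|\End_{K_p}(V)|\leq|V|$. As long as $\End_{K_pY}(V)\neq\End_G(V)$ for a subgroup $Y$, adjoining a suitable element to $Y$ at least halves the order of this ring. So at most $\log|V|$ elements are needed to make the two rings equal.

Let $Y_0$ be generated by the elements chosen for all such $V$. By Proposition~\ref{linear}, their number is at most $2\ell/\sqrt\ell$. By Lemma~\ref{clifford} and Proposition~\ref{linear}, the modules with $m_V\leq\sqrt\ell$ contribute at most $\sqrt\ell\sum_Vm_V\log|V|\leq2\ell^{3/2}$ to the left-hand side.
\end{proof}

Fix such a subgroup $Y_0$. Call a subgroup $Y$ \emph{admissible} if $Y_0\leq Y\leq Y_0F$. Let $\cE_p$ be the set of irreducible summands of the modules $V\in\cV_p$ under the group $K_pY_0F$, and let $\cE$ be the union of the sets $\cE_p$. The group $F$ acts trivially on these modules. Hence, for every admissible $Y$, they remain irreducible and pairwise non-isomorphic for $K_pY$, with the same endomorphism fields.

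If $E$ is a summand of $V$, put $m_E=m_V$, and let $q_E$ be the order of the endomorphism field of $E$. By Lemma~\ref{clifford}, a module $E\in\cE_p$ occurs exactly $m_E$ times in a chief series of $K_pY$, and every other chief factor of $K_pY$ which is a $p$-group is central. Proposition~\ref{linear} and Lemma~\ref{firstChoice} now read
\begin{equation}\label{eqSums}
\sum_{E\in\cE}m_E\log|E|\leq2\ell,\qquad\sum_{E\in\cE}m_E^2\log q_E\leq\sum_{V\in\cV}m_V^2\log q_V+2\ell^{3/2}.
\end{equation}

For an admissible subgroup $Y$ define
$$R_p(Y)=\{x\in N_p\mid\delta(x)=0\text{ for all }E\in\cE_p\text{ and all }\delta\in Z^1(K_pY,Y;E)\}.$$
Each such $\delta$ restricts to an equivariant homomorphism on $N_p$. So $R_p(Y)$ is normal in $K_pY$, and $M_p(Y)=N_p/R_p(Y)$ is a $K_pY$-module which is a direct sum of members of $\cE_p$. By~(\ref{eqSums}),
\begin{equation}\label{eqM}
\prod_p|M_p(Y)|\leq n^2.
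\end{equation}
In particular, the sum $h(Y)$ of the composition lengths of the modules $M_p(Y)$ is at most $2\ell$.

Let $c\in C_F(Y)$. For $k\in K_p$ and $y\in Y$ we have $[ky,c_p]=[k,c_p]^y\in N_p$. Thus $c_p$ normalizes $K_pY$, and
$$\delta_{c,p}\colon K_pY\to M_p(Y),\qquad t\mapsto[t,c_p]R_p(Y),$$
is a derivation. Let $S_{c,p}$ be the submodule generated by its values, and let $h(c,Y)$ be the sum over $p$ of the composition lengths of the $S_{c,p}$. Put $s=\lceil\sqrt\ell\,\rceil$.

\begin{lemma}\label{secondChoice}
There is an admissible subgroup $Y$, generated by at most $4\sqrt\ell$ elements, such that $h(c,Y)\leq s$ for every $c\in C_F(Y)$.
\end{lemma}
\begin{proof}
Let $Y$ be admissible, let $c\in C_F(Y)$, and put $Y^*=\langle Y,c\rangle$. This subgroup is admissible and contains every $c_p$. We claim that
\begin{equation}\label{eqDrop}
h(Y^*)\leq h(Y)-h(c,Y).
\end{equation}

Let $E\in\cE_p$ and $\delta\in Z^1(K_pY^*,Y^*;E)$. The restriction of $\delta$ to $K_pY$ vanishes on $Y$, so $\delta$ vanishes on $R_p(Y)$. Let $t\in K_pY$. As $c_p$ acts trivially on $E$ and $\delta(c_p)=0$, we have $\delta(tc_p)=\delta(t)=\delta(c_pt)$. Also $tc_p=c_pt[t,c_p]$, and $[t,c_p]$ acts trivially on $E$. It follows that $\delta([t,c_p])=0$.

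Hence $R_p(Y^*)$ contains $R_p(Y)$ and all the commutators $[t,c_p]$. So $M_p(Y^*)$ is a quotient of $M_p(Y)/S_{c,p}$. Its composition length is the same for $K_pY$ as for $K_pY^*$, and~(\ref{eqDrop}) follows.

Now start with $Y=Y_0$, and replace $Y$ by $\langle Y,c\rangle$ whenever some $c\in C_F(Y)$ has $h(c,Y)>s$. Since $h(Y_0)\leq2\ell$, the process stops after at most $2\ell/s\leq2\sqrt\ell$ steps.
\end{proof}

Fix $Y$ as in Lemma~\ref{secondChoice}, and write
$$T_p=K_pY,\qquad R_p=R_p(Y),\qquad M_p=M_p(Y),\qquad C=C_F(Y).$$
The centralizer in $F$ of each generator of $Y$ has index at most $n$ in $F$, so
\begin{equation}\label{eqIndex}
|F:C|\leq n^{4\sqrt\ell}.
\end{equation}
For $c\in C$ let $\Delta(c)$ be the family $(\delta_{c,p})_p$. We bound the number of values of $\Delta$, and then the size of its fibres.

\begin{lemma}\label{values}
The map $\Delta$ takes at most $n^{8s}$ values.
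\end{lemma}
\begin{proof}
The modules $S_{c,p}$ are completely reducible, and together they have at most $s$ irreducible summands. Choose a generator for each summand, and add zeros to obtain a list of $s$ elements of $\bigoplus_pM_p$. This list determines the family $(S_{c,p})_p$. By~(\ref{eqM}), there are at most $n^{2s}$ such families.

Given the family and its decomposition, $\Delta(c)$ is described by at most $s$ derivations, each from some $T_p$ to a module $E\in\cE_p$. By Lemma~\ref{derivations} and~(\ref{eqSums}),
$$|Z^1(T_p,E)|\leq|E|^{2+m_E}\leq|E|^{3m_E}\leq n^6.$$
So there are at most $n^{6s}$ possibilities for these derivations.
\end{proof}

\begin{lemma}\label{fibres}
Every fibre of $\Delta$ has size at most $n^4\prod_{E\in\cE}q_E^{m_E^2/4}$.
\end{lemma}
\begin{proof}
For $c\in C$, let $\alpha_{c,p}$ be the automorphism of $T_p$ given by conjugation by $c_p$. It fixes $Y$ pointwise and is trivial modulo $N_p$. The homomorphism $T_p\to T_p/R_p$ which it induces is determined by $\delta_{c,p}$. By~(\ref{eqFaithful}), the element $c$ is determined by the family $(\alpha_{c,p})_p$. Lemma~\ref{lifting} therefore bounds the size of a fibre by
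$$\prod_p\prod_X|Z^1(T_p,Y;X)|,$$
where $X$ runs over the factors of a $T_p$-chief series of $R_p$.

If $X$ is central, then a derivation $T_p\to X$ is a homomorphism to a group of order $p$, so it vanishes on $K_p$. As $T_p=K_pY$, we get $Z^1(T_p,Y;X)=0$.

Let $E\in\cE_p$. Suppose that $E$ occurs $a_E$ times in $M_p$ and $b_E$ times in a $T_p$-chief series of $R_p$. Then it occurs $m_E-a_E-b_E$ times in a chief series of $T_p/N_p$. By the definition of $R_p$, the restriction to $N_p$ of an element of $Z^1(T_p,Y;E)$ factors through a module homomorphism $M_p\to E$. There are $q_E^{a_E}$ such homomorphisms. By Lemma~\ref{derivations}, applied to $T_p/N_p$, at most $|E|^2q_E^{m_E-a_E-b_E}$ derivations vanish on $N_p$. Hence
$$|Z^1(T_p,Y;E)|\leq|E|^2q_E^{m_E-b_E}.$$

Consequently the logarithm of the size of a fibre is at most
$$\sum_{E\in\cE}\bigl(b_E(m_E-b_E)\log q_E+2b_E\log|E|\bigr)\leq\frac14\sum_{E\in\cE}m_E^2\log q_E+4\ell,$$
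where we used $b_E\leq m_E$ and~(\ref{eqSums}).
\end{proof}

Combining~(\ref{eqIndex}), Lemmas~\ref{values} and~\ref{fibres}, and~(\ref{eqSums}), we obtain
$$\log|F|\leq4\ell^{3/2}+8(\sqrt\ell+1)\ell+4\ell+\frac14\sum_{V\in\cV}m_V^2\log q_V+\frac12\ell^{3/2}.$$
The terms other than the sum add up to at most $(13\sqrt\ell+12)\ell$. This proves Theorem~\ref{fitting}.

\section{Proof of Theorem~\ref{main}}\label{secMain}

Let $G$ be a centreless $n$-BFC group and put $\ell=\log n$. Since $k(G)\geq|G|/n$, Proposition~\ref{GRprop} gives $|G:F(G)|\leq n^2$. Theorem~\ref{fitting} and Proposition~\ref{quadratic} then give
$$\log|G|\leq\frac{\ell^2}{4\log3}+(13\sqrt\ell+14)\,\ell.$$
As $\ell/\log3=\log_3n$, this is part~(1).

The other two parts use the groups of Section~\ref{secExamples}. For part~(2), put $x=\log_3n\geq2$ and $m=\lfloor x\rfloor$. Apply Proposition~\ref{metabelianExample} with $a=\lfloor m/2\rfloor$ and $b=\lceil m/2\rceil$. The resulting group is $n$-BFC, and its order exceeds $3^{m+ab}$. Since
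$$m+ab\geq m+\frac{m^2-1}{4}\geq\frac{x^2+2x-4}{4}\geq\frac{x^2}4,$$
part~(2) follows.

For part~(3), let $k$ be the largest integer with $16k+20\leq\ell$. Then $k\geq1$ and $k>(\ell-36)/16$. The group $G_k$ of Proposition~\ref{perfectExample} is $n$-BFC, because $3600\cdot4^{8k+4}<2^{16k+20}$. Its order exceeds $4^{k^2}\geq2^{(\ell-36)^2/128}$.

\section{Proof of Corollary~\ref{hyper}}\label{secCor}

Let $G$ be an $n$-BFC group. Then $G'$ is finite by~\cite{BHN}, and so $Z_2(G)$ has finite index by a theorem of P.~Hall~\cite{Hall}. Thus $G/Z_\infty(G)$ is a finite centreless $n$-BFC group, and Theorem~\ref{main}~(1) applies to it. A group with $|G'|\leq n$ is $n$-BFC, since each conjugacy class lies in a coset of $G'$. The groups used for Theorem~\ref{main}~(2) have $|G'|\leq n$ and trivial hypercentre, so the constant $1/4$ is best possible in both statements. This proves~(1).

For~(2), the upper bound follows from $d(G)\leq\log|G|$ and Theorem~\ref{main}~(1). The groups used for Theorem~\ref{main}~(2) need at least $\lfloor m^2/4\rfloor$ generators, where $m=\lfloor\log_3n\rfloor$. This gives the lower bound.

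\section{Large centreless groups with small conjugacy classes}\label{secExamples}

Both families are semidirect products $G=N\rtimes L$, where $N$ is a vector space, $L$ acts faithfully on $N$, and $C_N(L)=0$. Such a group is centreless. Indeed, a central element lies in $C_G(N)=N$ and is fixed by $L$. Moreover, a conjugacy class of $G$ maps onto a conjugacy class of $G/N\cong L$, so
\begin{equation}\label{eqClass}
|g^G|\leq|N|\cdot|L:Z(L)|\qquad\text{for all }g\in G.
\end{equation}
It is therefore enough to find a linear group $L$ without fixed vectors whose centre is much larger than both $N$ and $L/Z(L)$.

For the first family, let $a,b\geq1$ and $N=\F_3^a\oplus\F_3^b$. Let $U$ be the group of all maps $(x,y)\mapsto(x,y+\varphi(x))$, where $\varphi\in\Hom(\F_3^a,\F_3^b)$. It is elementary abelian of order $3^{ab}$. Put $L=U\times\langle-1\rangle\leq\GL(N)$ and $G=N\rtimes L$. The group $L$ is abelian, and $-1$ has no nonzero fixed vector, so $G'=N$. Since $U$ is a quotient of $G$, we obtain the following.

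\begin{proposition}\label{metabelianExample}
For all $a,b\geq1$ there is a metabelian centreless group $G$ of order $2\cdot3^{a+b+ab}$ with $|G'|=3^{a+b}$ and $d(G)\geq ab$. In particular, $G$ is $3^{a+b}$-BFC.
\end{proposition}

For the second family we need the large central subgroup of $L$ to consist of products of commutators. Let $k\geq1$, and let $H$ be the group of all block matrices
$$\begin{pmatrix}I_k&x&z\\0&u&y\\0&0&I_k\end{pmatrix}$$
over $\F_4$, where $u\in\SL_2(4)$ and $x$, $y$, $z$ are arbitrary matrices of sizes $k\times2$, $2\times k$ and $k\times k$. Then $|H|=60\cdot4^{k^2+4k}$. Let $D$, $X$, $Y$ and $Z$ be the subgroups in which only the block $u$, $x$, $y$ or $z$, respectively, differs from the corresponding block of the identity matrix. These four subgroups generate $H$. The subgroup $Z$ is central in $H$ and has order $4^{k^2}$.

The group $H$ is perfect. Indeed, $D\cong\SL_2(4)$ is perfect. The groups $X$ and $Y$ are direct sums of nontrivial irreducible $D$-modules, so $X=[X,D]$ and $Y=[Y,D]$. The commutator of the element of $X$ with block $x$ and the element of $Y$ with block $y$ is the element of $Z$ with block $xy$. Every $k\times k$ matrix is a sum of such products, so $Z=[X,Y]$.

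The natural module of $H$ has fixed vectors, and we remove them by tensoring with a module for a second copy of $\SL_2(4)$. Let $S=\SL_2(4)$ and $L=H\times S$. Let $N$ be the space of $(2k+2)\times2$ matrices over $\F_4$, on which $(h,w)\in L$ acts by $v\mapsto h^{-1}vw$. Put $G_k=N\rtimes L$.

The action is faithful. If $hv=vw$ for all $v\in N$, then $h$ and $w$ are scalar matrices with the same scalar, and this scalar is $1$ because of the shape of $h$. As an $S$-module, $N$ is a direct sum of copies of the natural module. Hence $C_N(L)=0$ and $[N,S]=N$. It follows that $G_k$ is centreless and, since $L$ is perfect, that $G_k$ is perfect.

Finally, $|N|=4^{4k+4}$, and $Z\leq Z(L)$ has index $3600\cdot4^{4k}$ in $L$. Applying~(\ref{eqClass}), we arrive at the following.

\begin{proposition}\label{perfectExample}
For every $k\geq1$, the group $G_k$ is perfect and centreless, it has order $3600\cdot4^{k^2+8k+4}$, and each of its conjugacy classes has size at most $3600\cdot4^{8k+4}$. In particular, $G_{10}$ has order $3600\cdot4^{184}$, which exceeds the square of the size of its largest conjugacy class.
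\end{proposition}

\begin{thebibliography}{30}

\bibitem{AG} M. Aschbacher, R. Guralnick, Some applications of the first cohomology group. \emph{J. Algebra} \textbf{90} (1984), 446--460.

\bibitem{Gor} I. Gorshkov, On the order of a finite group with trivial centre and bounded conjugacy classes. ArXiv:2609.31387.

\bibitem{GM} R. M. Guralnick, A. Mar\'oti, Average dimension of fixed point spaces with applications. \emph{Adv. Math.} \textbf{226} (2011), 298--308.

\bibitem{GR} R. M. Guralnick, G. R. Robinson, On the commuting probability in finite groups. \emph{J. Algebra} \textbf{300} (2006), 509--528.

\bibitem{Hall} P. Hall, Finite-by-nilpotent groups. \emph{Proc. Cambridge Philos. Soc.} \textbf{52} (1956), 611--616.

\bibitem{Kou} E. I. Khukhro, V. D. Mazurov (eds.), Unsolved problems in group theory. The Kourovka Notebook. ArXiv:1401.0300.

\bibitem{BHN} B. H. Neumann, Groups covered by permutable subsets. \emph{J. London Math. Soc.} \textbf{29} (1954), 236--248.

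\bibitem{NV} P. M. Neumann, M. R. Vaughan-Lee, An essay on BFC groups. \emph{Proc. London Math. Soc.} (3) \textbf{35} (1977), 213--237.

\bibitem{PS1} K. Podoski, B. Szegedy, Bounds in groups with finite abelian coverings or with finite derived groups. \emph{J. Group Theory} \textbf{5} (2002), 443--452.

\bibitem{PS2} K. Podoski, B. Szegedy, Bounds for the index of the centre in capable groups. \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005), 3441--3445.

\bibitem{Schur} I. Schur, Zur Theorie der vertauschbaren Matrizen. \emph{J. Reine Angew. Math.} \textbf{130} (1905), 66--76.

\bibitem{SS} D. Segal, A. Shalev, On groups with bounded conjugacy classes. \emph{Quart. J. Math. Oxford} (2) \textbf{50} (1999), 505--516.

\bibitem{Wiegold} J. Wiegold, Groups with boundedly finite classes of conjugate elements. \emph{Proc. Roy. Soc. London Ser. A} \textbf{238} (1957), 389--401.

\end{thebibliography}
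\end{document}
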